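\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\frh{\mathfrak{h}}
\newcommand\bmo{\mathfrak{bmo}}
\newcommand\cB{\mathscr{B}}
\newcommand\cF{\mathscr{F}}
\newcommand\One{\mathbf{1}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\la{\lambda}
\newcommand\te{\theta}
\newcommand\vep{\varepsilon}

\begin{document}

\title[Interpolation of spaces of Goldberg type]
{A short proof of the interpolation theorem\\ for spaces of Goldberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meda and Volpi proved that on a locally doubling measured metric space $M$ with the midpoint property the dual of the local Hardy space $\frh^1(M)$ is $\bmo(M)$, and that complex interpolation between either of these spaces and $L^2(M)$ yields the Lebesgue spaces. We give a short proof, which does not require the midpoint property. The interpolation theorem is obtained by applying a Calder\'on--Zygmund decomposition at a small height to each dyadic layer of a function, and discarding the good parts. No dyadic cubes, Whitney coverings, maximal inequalities or good-$\la$ inequalities appear.
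\end{abstract}

\maketitle

\section{Introduction}

This note concerns the local Hardy space $\frh^1(M)$ and the space $\bmo(M)$ on a locally doubling measured metric space $M$. They were studied in this generality by S.~Meda and S.~Volpi \cite{MV}, after work of D.~Goldberg \cite{G}, R.S.~Strichartz \cite{Str}, M.~Taylor \cite{T}, and A.~Carbonaro, G.~Mauceri and Meda \cite{CMM}. The principal results of \cite{MV}, Theorems~6.3 and~8.1 there, state that $\bmo(M)$ is the dual of $\frh^1(M)$ and that, for $\te$ in $(0,1)$,
\begin{equation}\label{f: main}
\begin{aligned}
\bigl(\frh^1(M),L^2(M)\bigr)_{[\te]}&=L^{2/(2-\te)}(M),\\
\bigl(L^2(M),\bmo(M)\bigr)_{[\te]}&=L^{2/(1-\te)}(M).
\end{aligned}
\end{equation}
The duality follows from a classical argument, and the difficulty lies in \eqref{f: main}. Our aim is to give a short proof of these formulae. To explain what is gained, we first recall the existing approaches.

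In \cite{MV}, as in the work of C.~Fefferman and E.M.~Stein \cite{FS}, the key is an inequality $\norm{f}{p}\leq C\,\norm{Nf}{p}$, where $N$ is a local sharp maximal operator. To prove it, $M$ is cut into Christ--David cubes, which are spaces of homogeneous type with uniform constants. A good-$\la$ inequality is established on each cube by means of a Whitney covering, and the resulting estimates are transferred to $M$. The second formula in \eqref{f: main} then follows by linearising $N$ and applying the maximal theorem. The first follows from the duality theorem for the complex method.

For the classical Hardy spaces there is also a direct approach, in which one writes down an analytic family through a given $f$ in $L^p$. See A.P.~Calder\'on and A.~Torchinsky \cite{CT}, S.~Janson and P.W.~Jones \cite{JJ}, and the account by P.~Zorin-Kranich \cite[Section~6.6]{Z}. As presented in \cite{Z}, it rests on an exact decomposition of $f$ into atoms. Such decompositions come from matching the Whitney decompositions of consecutive level sets of a maximal function. A third approach is to compute the real interpolation spaces first, as in \cite{RS}, and then to pass to the complex method through Peetre's theory of Fourier type; see M.~Milman \cite{Mi}.

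Our proof is of the direct kind, but it needs no atomic decomposition of $f$. Suppose that $|f|\leq\One_A$, and perform a Calder\'on--Zygmund decomposition of $f$ at a height $\vep$ \emph{much smaller than} $1$. The bad part is a combination of bounded atoms, because $f$ is bounded. The good part has size $O(\vep)$ and lives on a set of measure $O(\mu(A)/\vep)$. The integral of its $p$-th power is therefore $O(\vep^{p-1}\mu(A))$, and it may be treated as an error. We do this separately for each dyadic layer of a function $f$ in $L^p(M)$, with no compatibility between different layers. The bad parts give an analytic family which passes within $\norm{f}{p}/2$ of $f$, and this suffices for the first formula in \eqref{f: main}. The second follows by bilinear interpolation.

Several ingredients are borrowed. The device of constructing an analytic family only up to an error, and then iterating, is due to Jones \cite{J} in the case of holomorphic Hardy spaces; see also \cite{MY}. The form of our family is the usual one in the direct approach. Lemma~\ref{l: CZ} is a crude version of the Calder\'on--Zygmund decomposition of R.R.~Coifman and G.~Weiss \cite{CW}; for another version on locally doubling spaces, see \cite{CR}. Our contribution is the use of a small height on each layer, in Lemma~\ref{l: approx}.

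The proof of \eqref{f: main} consists of Sections~\ref{s: CZ} and~\ref{s: interp}, together with the elementary Lemmata~\ref{l: iteration} and~\ref{l: pairing}~(i). It relies on the Lebesgue differentiation theorem and on the textbook properties of the complex method listed in Section~\ref{s: notation}. Neither the John--Nirenberg inequality nor the midpoint property assumed in \cite{MV} is used. The duality theorem is proved in Section~\ref{s: duality}. The last two sections are supplements: they show that the same lemmata also give the independence of the spaces of the exponents in their definitions, and the inequality for $N$.

The letter $C$ stands for a finite constant, not always the same, which depends only on the exponents involved and on the constant $D$ in \eqref{f: D}. We write $p'$ for the conjugate exponent of $p$.

\section{Notation, geometric assumptions and background}\label{s: notation}

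Let $(M,d)$ be a metric space and $\mu$ a nonzero Borel measure on $M$, finite on balls. Balls are open and come with a centre and a radius. We write $B_r(x)$ for the ball with centre $x$ and radius $r$, $r_B$ for the radius of $B$, and $kB$ for the concentric ball of radius $kr_B$. The family of balls of radius at most $R$ is $\cB_R$. Our only assumption is the \emph{local doubling property}: for each $R>0$ there is a constant $D_R$ such that $\mu(2B)\leq D_R\,\mu(B)$ for all $B$ in $\cB_R$. We fix $D\geq1$ such that
\begin{equation}\label{f: D}
\mu(4B)\leq D\,\mu(B)\qquad\forall B\in\cB_1.
\end{equation}

Local doubling forces every ball to have positive measure. Since $\mu$ is $\sigma$-finite, every family of pairwise disjoint balls is countable. In particular, $M$ is separable and is a countable union of balls of radius $1$.

Functions are complex valued. A function is \emph{supported} in a set if it vanishes almost everywhere outside it, and is \emph{locally integrable} if it is integrable on each ball of radius $1$. The average of $f$ over $B$ is $f_B$. The Lebesgue differentiation theorem holds on $M$ \cite[Section~3.4]{HKST}: if $f$ is in $L^1(M)$, then $f_{B_r(x)}\to f(x)$ as $r\to0$, for almost every $x$.

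Let $(X_0,X_1)$ be a compatible couple of Banach spaces. The space $\cF(X_0,X_1)$ consists of the bounded continuous maps $F$ from $\{0\leq\operatorname{Re}z\leq1\}$ to $X_0+X_1$, analytic in the interior, such that $t\mapsto F(j+it)$ is continuous and vanishes at infinity as a map into $X_j$, for $j=0,1$. Its norm is $\max_j\sup_t\norm{F(j+it)}{X_j}$. The space $(X_0,X_1)_{[\te]}$ consists of the values $F(\te)$, with the quotient norm. We use the following facts from \cite[Theorems~4.1.2, 4.2.1, 4.2.2, 4.4.1 and~5.1.1]{BL}.
\begin{enumerate}
\item[(C1)] $(X_0,X_1)_{[\te]}=(X_1,X_0)_{[1-\te]}$ is a Banach space, continuously included in $X_0+X_1$, in which $X_0\cap X_1$ is dense. Continuous inclusions $X_j\subset Y_j$ induce a continuous inclusion of the interpolation spaces.
\item[(C2)] $\bigl(L^{p_0}(M),L^{p_1}(M)\bigr)_{[\te]}=L^p(M)$ whenever $1\leq p_0<p_1\leq\infty$ and $1/p=(1-\te)/p_0+\te/p_1$.
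\item[(C3)] If a bilinear form $\beta$ on $(X_0\cap X_1)\times(Y_0\cap Y_1)$ satisfies $|\beta(u,f)|\leq\norm{u}{X_j}\norm{f}{Y_j}$ for $j=0,1$, then $|\beta(u,f)|\leq\norm{u}{(X_0,X_1)_{[\te]}}\norm{f}{(Y_0,Y_1)_{[\te]}}$.
\end{enumerate}

We also need the iteration familiar from the proof of the open mapping theorem.

\begin{lemma}\label{l: iteration}
Suppose that $X\subset Y$ is a continuous inclusion of Banach spaces. Suppose also that there is a constant $A$ such that for each $y$ with $\norm{y}{Y}=1$ some $x$ in $X$ satisfies $\norm{x}{X}\leq A$ and $\norm{y-x}{Y}\leq1/2$. Then $X=Y$, and $\norm{\cdot}{X}\leq2A\,\norm{\cdot}{Y}$.
\end{lemma}

\begin{proof}
Let $\norm{y}{Y}=1$. By homogeneity and induction there are $x_0,x_1,\dots$ with $\norm{x_n}{X}\leq2^{-n}A$ and $\norm{y-x_0-\dots-x_n}{Y}\leq2^{-n-1}$. The series $\sum_nx_n$ converges in $X$, and its sum is $y$.
\end{proof}

\section{The spaces $\frh^1(M)$ and $\bmo(M)$}\label{s: spaces}

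We recall the definitions from \cite{MV}.

\begin{definition}
Suppose that $q$ is in $(1,\infty]$. A \emph{$q$-atom} is a function $a$, supported in a ball $B$ in $\cB_1$, such that $\norm{a}{q}\leq\mu(B)^{-1/q'}$ and either $\int a\wrt\mu=0$ (a \emph{standard} atom) or $r_B=1$ (a \emph{global} atom). The space $\frh^{1,q}(M)$ consists of the sums $u=\sum_j\la_ja_j$ of $q$-atoms with $\sum_j|\la_j|<\infty$. The norm $\norm{u}{\frh^{1,q}}$ is the infimum of $\sum_j|\la_j|$ over these representations.
\end{definition}

Atoms have $L^1$ norm at most $1$, so the series above converge in $L^1(M)$.

\begin{definition}
Suppose that $s$ is in $[1,\infty)$. For locally integrable $f$, set
$$
N^sf(x)=\sup_{0<r\leq1}\Bigl[\frac1{\mu(B_r(x))}\int_{B_r(x)}|f-f_{B_r(x)}|^s\wrt\mu\Bigr]^{1/s}
+\bigl[(|f|^s)_{B_1(x)}\bigr]^{1/s}.
$$
The space $\bmo^s(M)$ consists of the $f$ for which $\norm{f}{\bmo^s}:=\sup_xN^sf(x)$ is finite.
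\end{definition}

In all these spaces absolutely convergent series converge, so they are Banach spaces. H\"older's inequality gives the continuous inclusions
$$
\frh^{1,\infty}(M)\subset\frh^{1,q}(M)\subset L^1(M),
\qquad
L^\infty(M)\subset\bmo^s(M)\subset\bmo^1(M).
$$
The spaces do not depend on $q$ and $s$ (Proposition~\ref{p: exponent}), which explains the notation $\frh^1(M)$ and $\bmo(M)$. We prove \eqref{f: main} for every $q$ and $s$ without using this fact.

\begin{remark}
Replacing $d$ by a multiple shows that everything below also holds when the radius $1$ in the definitions is replaced by any other scale.

Using the essential supremum of $N^sf$ changes $\norm{f}{\bmo^s}$ by a factor of at most $1+D$. Indeed, each $x$ is the limit of points $x_n$ in any given set of full measure. The balls $B_{r-d(x,x_n)}(x_n)$ lie in $B_r(x)$, their indicators converge pointwise to that of $B_r(x)$, and eventually $\mu(B_1(x_n))\leq D\,\mu(B_1(x))$. Fatou's lemma gives the claim.
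\end{remark}

\section{Duality}\label{s: duality}

The argument in this section is that of Coifman and Weiss \cite{CW}, which is also followed in \cite{MV}. Let $\tau_n$ be the nearest point projection of $\mathbb C$ onto the disc $\{|w|\leq n\}$. It is $1$-Lipschitz, and $|\tau_n(w)|\leq|w|$.

\begin{lemma}\label{l: pairing}
Suppose that $q$ is in $(1,\infty]$. The following hold:
\begin{enumerate}
\item[(i)] if $u$ is in $\frh^{1,q}(M)$, $f$ is in $\bmo^{q'}(M)$ and $uf$ is integrable, then
$$
\Bigl|\int uf\wrt\mu\Bigr|\leq\norm{u}{\frh^{1,q}}\,\norm{f}{\bmo^{q'}};
$$
\item[(ii)] if $f$ is locally integrable and $|\int af\wrt\mu|\leq A$ for all bounded $q$-atoms $a$, then $\norm{f}{\bmo^{q'}}\leq3A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (i). If $a$ is a standard atom with ball $B$, then
$$
\Bigl|\int a\,\tau_n(f)\wrt\mu\Bigr|
=\Bigl|\int_Ba\,[\tau_n(f)-\tau_n(f_B)]\wrt\mu\Bigr|
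\leq\norm{a}{q}\,\norm{f-f_B}{L^{q'}(B)}
\leq\norm{f}{\bmo^{q'}}.
$$
For a global atom the same holds with $0$ in place of $f_B$. Since $\tau_n(f)$ is bounded, an atomic series for $u$ may be integrated against it term by term. Hence $|\int u\,\tau_n(f)\wrt\mu|\leq\norm{u}{\frh^{1,q}}\norm{f}{\bmo^{q'}}$, and dominated convergence gives (i).

For (ii), let $B$ be in $\cB_1$, and let $\varphi$ be bounded and supported in $B$, with $\norm{\varphi}{q}\leq\mu(B)^{-1/q'}$. Then $(\varphi-\varphi_B\One_B)/2$ is a standard atom, so
$$
\Bigl|\int_B\varphi\,(f-f_B)\wrt\mu\Bigr|=\Bigl|\int_B(\varphi-\varphi_B)\,f\wrt\mu\Bigr|\leq2A.
$$
If $r_B=1$, then $\varphi$ is a global atom, so $|\int\varphi f\wrt\mu|\leq A$. Taking suprema over $\varphi$ bounds the two terms of $N^{q'}f$ by $2A$ and $A$.
\end{proof}

\begin{theorem}\label{t: duality}
Suppose that $q$ is in $(1,\infty)$. The following hold:
\begin{enumerate}
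\item[(i)] if $f$ is in $\bmo^{q'}(M)$, then $u\mapsto\int uf\wrt\mu$ extends uniquely from the finite linear combinations of $q$-atoms to a bounded functional on $\frh^{1,q}(M)$, of norm at most $\norm{f}{\bmo^{q'}}$;
\item[(ii)] every bounded linear functional $\ell$ on $\frh^{1,q}(M)$ arises in this way from a function $f$ with $\norm{f}{\bmo^{q'}}\leq3\,\Vert\ell\Vert$.
\end{enumerate}
\end{theorem}

\begin{proof}
Finite combinations of atoms are dense, so (i) follows from Lemma~\ref{l: pairing}~(i).

To prove (ii), let $B$ be a ball of radius $1$. Each $u$ in $L^q(B)$ is a multiple of a global atom, and $\norm{u}{\frh^{1,q}}\leq\mu(B)^{1/q'}\norm{u}{q}$. Thus $\ell$ is represented on $L^q(B)$ by a unique function in $L^{q'}(B)$. These functions agree almost everywhere on overlaps, and countably many such balls cover $M$. They are therefore the restrictions of one function $f$, and $\ell(a)=\int af\wrt\mu$ for every $q$-atom $a$. Now apply Lemma~\ref{l: pairing}~(ii).
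\end{proof}

\section{A Calder\'on--Zygmund decomposition}\label{s: CZ}

The following lemma contains all the geometry needed for \eqref{f: main}. Only the case $q=\infty$ is required for that purpose; finite $q$ is used in Section~\ref{s: exponent}.

\begin{lemma}\label{l: CZ}
Suppose that $q$ is in $(1,\infty]$, that $f$ is in $L^1(M)\cap L^q(M)$ and that $\la>0$. Then there are pairwise disjoint balls $B_j$ and a decomposition $f=g+b$ such that
\begin{enumerate}
\item[(i)] $b$ is supported in $\bigcup_j3B_j$, and $\sum_j\mu(3B_j)\leq D\,\norm{f}{1}/\la$;
\item[(ii)] $\norm{g}{\infty}\leq(1+D)\,\la$;
\item[(iii)] $\norm{b}{\frh^{1,q}}\leq(1+D)\,\norm{f}{q}\,\bigl(D\,\norm{f}{1}/\la\bigr)^{1/q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove from $\{|f|>\la\}$ a null set outside which the differentiation theorem holds for $|f|$, and call the remaining set $E$. For $x$ in $E$, let $B^x=B_{3^{-n}}(x)$, where $n\geq1$ is the least integer for which the average of $|f|$ over this ball exceeds $\la$.

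For $n=1,2,\dots$ in turn, select a maximal disjoint family among the balls $B^x$ of radius $3^{-n}$ that meet no ball selected earlier. Call the selected balls $B_j$, and their radii $r_j$. Each $B^x$ meets some $B_j$ of equal or larger radius, and then $x$ is in $2B_j$. Hence $E$ is a disjoint union of measurable sets $E_j\subset2B_j$. Put
$$
c_j=\frac1{\mu(B_j)}\int_{E_j}f\wrt\mu\quad\text{if } r_j<1/3,
\qquad c_j=0\quad\text{if } r_j=1/3,
$$
and define
\begin{equation}\label{f: gb}
b_j=f\,\One_{E_j}-c_j\One_{B_j},\qquad
b=\sum_jb_j,\qquad
g=f\,\One_{M\setminus E}+\sum_jc_j\One_{B_j}.
\end{equation}

Since $\mu(3B_j)\leq D\,\mu(B_j)\leq D\la^{-1}\int_{B_j}|f|\wrt\mu$ and the $B_j$ are disjoint, (i) holds.

If $r_j<1/3$, then the average of $|f|$ over $3B_j$ is at most $\la$, by the minimality of $n$. Thus $|c_j|\leq D\la$ for all $j$. The $B_j$ are disjoint and $|f|\leq\la$ almost everywhere off $E$, so (ii) holds.

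Finally, $b_j$ is supported in $3B_j$, which is in $\cB_1$. Either this ball has radius $1$, or $b_j$ has integral zero. So $b_j$ is $\norm{b_j}{q}\,\mu(3B_j)^{1/q'}$ times a $q$-atom. H\"older's inequality and $\mu(E_j)\leq D\,\mu(B_j)$ give
\begin{equation}\label{f: bj}
\norm{b_j}{q}\leq(1+D)\,\norm{f\One_{E_j}}{q}.
\end{equation}
As the $E_j$ are disjoint, H\"older's inequality for sums yields
$$
\norm{b}{\frh^{1,q}}
\leq(1+D)\sum_j\norm{f\One_{E_j}}{q}\,\mu(3B_j)^{1/q'}
\leq(1+D)\,\norm{f}{q}\Bigl[\sum_j\mu(3B_j)\Bigr]^{1/q'},
$$
and (iii) follows from (i).
\end{proof}

\section{Interpolation}\label{s: interp}

If $K$ is a finite set of integers, the sets $\Omega_k$ are measurable and $p$ is in $[1,\infty)$, then
\begin{equation}\label{f: geom}
\Bigl\Vert\sum_{k\in K}2^{k/p}\,\One_{\Omega_k}\Bigr\Vert_p^p
\leq C\sum_{k\in K}2^k\mu(\Omega_k).
\end{equation}
Indeed, at each point the sum on the left is at most $(1-2^{-1/p})^{-1}$ times its largest term. The sets $\Omega_k$ may overlap arbitrarily, and this is why the layers of a function can be treated independently.

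\begin{lemma}\label{l: approx}
Suppose that $p$ is in $(1,\infty)$ and that $\norm{f}{p}=1$. Then there are a finite set $K$ of integers and, for $k$ in $K$, measurable sets $\Omega_k$ and functions $b_k$ such that
\begin{equation}\label{f: bounds}
|b_k|\leq C\,\One_{\Omega_k},\qquad
\sum_{k\in K}2^k\bigl[\mu(\Omega_k)+\norm{b_k}{\frh^{1,\infty}}\bigr]\leq C,
\end{equation}
and
\begin{equation}\label{f: error}
\Bigl\Vert f-\sum_{k\in K}2^{k/p}\,b_k\Bigr\Vert_p\leq\frac12.
\end{equation}
\end{lemma}

\begin{proof}
For each integer $k$, set $A_k=\{2^{k-1}<|f|^p\leq2^k\}$ and $f_k=2^{-k/p}f\,\One_{A_k}$. Then $|f_k|\leq\One_{A_k}$ and $\sum_k2^k\mu(A_k)\leq2$. The series $\sum_k2^{k/p}f_k$ converges to $f$ in $L^p(M)$, so we may choose a finite set $K$ with
$$
\Bigl\Vert f-\sum_{k\in K}2^{k/p}f_k\Bigr\Vert_p\leq\frac14.
$$

Let $\vep$ be in $(0,1)$. Apply Lemma~\ref{l: CZ} to $f_k$, with $q=\infty$ and $\la=\vep$, to get $f_k=g_k+b_k$. Let $\Omega_k$ be the union of $A_k$ and the corresponding balls $3B_j$. Both $f_k$ and $b_k$ are supported in $\Omega_k$, hence so is $g_k$. Therefore, with $C$ independent of $\vep$,
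$$
|g_k|\leq C\vep\,\One_{\Omega_k},\qquad
|b_k|\leq C\,\One_{\Omega_k},\qquad
\mu(\Omega_k)+\norm{b_k}{\frh^{1,\infty}}\leq C\vep^{-1}\mu(A_k).
$$
By \eqref{f: geom},
$$
\Bigl\Vert\sum_{k\in K}2^{k/p}g_k\Bigr\Vert_p^p
\leq C\vep^p\sum_{k\in K}2^k\mu(\Omega_k)
\leq C\vep^{p-1}.
$$
Since $p>1$, we may fix $\vep$, depending only on $p$ and $D$, so that the right hand side is at most $4^{-p}$. With this choice both \eqref{f: bounds} and \eqref{f: error} hold.
\end{proof}

\begin{theorem}\label{t: interpolation}
Suppose that $\te$ is in $(0,1)$, $q$ is in $(1,\infty]$ and $s$ is in $[1,\infty)$. The following hold, with equivalence of norms:
\begin{enumerate}
\item[(i)] $\bigl(\frh^{1,q}(M),L^2(M)\bigr)_{[\te]}=L^p(M)$, where $p=2/(2-\te)$;
\item[(ii)] $\bigl(L^2(M),\bmo^s(M)\bigr)_{[\te]}=L^p(M)$, where $p=2/(1-\te)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $X$ the interpolation space in (i). Since $\frh^{1,q}(M)\subset L^1(M)$, (C1) and (C2) give a continuous inclusion $X\subset L^p(M)$. Conversely, let $\norm{f}{p}=1$, take $b_k$ and $\Omega_k$ from Lemma~\ref{l: approx}, and set
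$$
F(z)=\mathrm e^{z^2-\te^2}\sum_{k\in K}2^{k(1-z/2)}\,b_k.
$$
The sum is finite and each $b_k$ is in $\frh^{1,q}(M)\cap L^2(M)$, so $F$ is in $\cF\bigl(\frh^{1,q}(M),L^2(M)\bigr)$. By \eqref{f: bounds}, and by \eqref{f: geom} with exponent $2$, for all real $t$
$$
\norm{F(it)}{\frh^{1,q}}\leq\sum_{k\in K}2^k\norm{b_k}{\frh^{1,\infty}}\leq C,
\qquad
\norm{F(1+it)}{2}\leq C\,\Bigl\Vert\sum_{k\in K}2^{k/2}\One_{\Omega_k}\Bigr\Vert_2\leq C.
$$
Thus $\norm{F(\te)}{X}\leq C$. Since $1-\te/2=1/p$, \eqref{f: error} says that $\norm{f-F(\te)}{p}\leq1/2$. Lemma~\ref{l: iteration} now gives (i).

Call $Y$ the interpolation space in (ii). Since $L^\infty(M)\subset\bmo^s(M)$, there is a continuous inclusion $L^p(M)\subset Y$. Conversely, let $u$ be in $L^2(M)\cap\frh^{1,s'}(M)$ and $f$ in $L^2(M)\cap\bmo^s(M)$. Then $|\int uf\wrt\mu|$ is at most $\norm{u}{2}\norm{f}{2}$, and by Lemma~\ref{l: pairing}~(i) it is at most $\norm{u}{\frh^{1,s'}}\norm{f}{\bmo^s}$. Part (i), with $1-\te$ in place of $\te$, shows that $\bigl(L^2(M),\frh^{1,s'}(M)\bigr)_{[\te]}=L^{p'}(M)$. Hence, by (C3),
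$$
\Bigl|\int uf\wrt\mu\Bigr|\leq C\,\norm{u}{p'}\,\norm{f}{Y}.
$$
This applies to every bounded $u$ supported in a finite union of balls of radius $1$, for such a function is a finite combination of global atoms. The converse of H\"older's inequality then gives $\norm{f}{p}\leq C\,\norm{f}{Y}$. The estimate extends to all $f$ in $Y$, because $L^2(M)\cap\bmo^s(M)$ is dense in $Y$, and convergence in $Y$ or in $L^p(M)$ implies convergence in $L^1(B)$ for each $B$ in $\cB_1$.
\end{proof}

\section{Independence of the exponents}\label{s: exponent}

The next result justifies the notation $\frh^1(M)$ and $\bmo(M)$. The proof adapts an argument from \cite{CW}.

\begin{proposition}\label{p: exponent}
Suppose that $q$ is in $(1,\infty)$. Then $\frh^{1,q}(M)=\frh^{1,\infty}(M)$ and $\bmo^{q'}(M)=\bmo^1(M)$, with equivalence of norms.
\end{proposition}

\begin{proof}
Let $a$ be a $q$-atom with ball $B$; we may assume that $a$ vanishes everywhere outside $B$. Apply Lemma~\ref{l: CZ} to $a$ with $\la=D\,(4+4D)^{q'}/\mu(B)$. Since $\norm{a}{1}\leq1$, we get $a=g+b$ with
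$$
\norm{b}{\frh^{1,q}}\leq1/4,\qquad\norm{g}{\infty}\leq C/\mu(B),\qquad\mu(3B_j)<\mu(B).
$$
The ball $3B_j$ is centred in $B$ and does not contain $B$, so $3r_j<2r_B$. By \eqref{f: gb}, $g$ is supported in $2B$. We claim that $\norm{g}{\frh^{1,\infty}}\leq C$.

If $r_B\leq1/2$, then $a$ is a standard atom and $r_j<1/3$ for all $j$. So $a$ and all the $b_j$ have integral zero, and $g/C$ is a standard $\infty$-atom with ball $2B$.

If $r_B>1/2$, take a maximal disjoint family of balls $B_i'$ of radius $1/2$ centred in $2B$. They lie in $3B$, and the balls $2B_i'$, of radius $1$, cover $2B$. Splitting $g$ into multiples of global atoms along this covering, we find
$$
\norm{g}{\frh^{1,\infty}}\leq\norm{g}{\infty}\sum_i\mu(2B_i')\leq D\,\norm{g}{\infty}\,\mu(3B)\leq C.
$$
This proves the claim.

Now let $\norm{u}{\frh^{1,q}}=1$. Write $u=\sum_i\la_ia_i$ with $\sum_i|\la_i|\leq2$, and let $g_i$ be the good part of $a_i$. Then $v=\sum_i\la_ig_i$ satisfies $\norm{v}{\frh^{1,\infty}}\leq C$ and $\norm{u-v}{\frh^{1,q}}\leq1/2$. The first equality follows from Lemma~\ref{l: iteration}.

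Finally, if $f$ is in $\bmo^1(M)$ and $a$ is a bounded $q$-atom, then Lemma~\ref{l: pairing}~(i) gives $|\int af\wrt\mu|\leq\norm{a}{\frh^{1,\infty}}\norm{f}{\bmo^1}\leq C\,\norm{f}{\bmo^1}$. The second equality follows from Lemma~\ref{l: pairing}~(ii).
\end{proof}

\section{The inequality for the operator $N$}

Write $N$ for $N^1$, so that $Nf=f^\sharp+N_0f$, where $f^\sharp$ is the supremum in the definition of $N^1f$ and $N_0f(x)=|f|_{B_1(x)}$. The following is \cite[Theorem~7.1]{MV}. We have not needed it, but it too follows from Lemma~\ref{l: approx}.

\begin{theorem}
Suppose that $p$ is in $(1,\infty)$. Then $\norm{f}{p}\leq C\,\norm{Nf}{p}$ for every locally integrable function $f$.
\end{theorem}

\begin{proof}
Assume first that $f$ is bounded and in $L^p(M)$. Choose $\varphi$ with $\norm{\varphi}{p'}=1$ and $\int\varphi f\wrt\mu=\norm{f}{p}$, and apply Lemma~\ref{l: approx} to $\varphi$, with exponent $p'$.

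Let $b$ be one of the resulting functions and $\Omega$ the associated set. Write $b=\sum_jb_j$ as in \eqref{f: gb}. Then $b_j$ is supported in $2B_j$, and $\norm{b_j}{\infty}\leq1+D$ by \eqref{f: bj}. For $x$ in $B_j$, the ball $B'=B_{3r_j}(x)$ satisfies $2B_j\subset B'\subset4B_j$. Either $B'=B_1(x)$, or $b_j$ has integral zero, in which case we may subtract $f_{B'}$ from $f$. In both cases
$$
\Bigl|\int b_jf\wrt\mu\Bigr|\leq(1+D)\,\mu(B')\,Nf(x)\leq C\,\mu(B_j)\,Nf(x).
$$
Averaging over $x$ in $B_j$ and summing over these disjoint balls gives $|\int bf\wrt\mu|\leq C\int_\Omega Nf\wrt\mu$. Therefore, by \eqref{f: error}, \eqref{f: geom} and \eqref{f: bounds},
$$
\norm{f}{p}
\leq\frac12\,\norm{f}{p}+C\int Nf\,\sum_{k\in K}2^{k/p'}\One_{\Omega_k}\wrt\mu
\leq\frac12\,\norm{f}{p}+C\,\norm{Nf}{p}.
$$
This proves the theorem for such $f$.

For general $f$, fix $o$ in $M$, and set $\psi_n=\min\bigl\{1,(n-d(o,\cdot))_+\bigr\}$ and $h_n=\psi_n\,\tau_n(f)$. The functions $h_n$ are bounded, belong to $L^p(M)$, and converge pointwise to $f$. By Fatou's lemma, it suffices to show that $Nh_n\leq C\,Nf$.

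Let $B=B_r(x)$ with $r\leq1$, and let $m\geq0$ be the least integer with $4^mr\geq1$. Note that $mr\leq1$. Consider the balls with centre $x$ and radii $\min\{1,4^ir\}$, $0\leq i\leq m$. The averages of $f$ over two consecutive ones differ by at most $Df^\sharp(x)$. Hence
$$
r\,|f_B|\leq r\,\bigl[mDf^\sharp(x)+N_0f(x)\bigr]\leq D\,Nf(x).
$$
Since $\psi_n$ and $\tau_n$ are $1$-Lipschitz and $0\leq\psi_n\leq1$,
$$
|h_n(y)-\psi_n(x)\,\tau_n(f_B)|\leq|f(y)-f_B|+r\,|f_B|\qquad\forall y\in B.
$$
The mean oscillation of $h_n$ on $B$ is at most twice its mean deviation from any constant. Thus $h_n^\sharp\leq2f^\sharp+2D\,Nf$. As $N_0h_n\leq N_0f$, the proof is complete.
\end{proof}

\end{document}
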